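\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}

\usepackage{bm}
\usepackage{mathtools}
\allowdisplaybreaks

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{Hamiltonian Percolation in Random Digraphs:~The Probability of a Spanning Cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine, up to a factor $1+o(1)$ and for every positive $c\neq1$, the probability that an Erd\H{o}s-R\'enyi digraph with $n$ nodes and connection probability $c/n$ contains a Hamiltonian cycle. It is proportional to the expected number of such cycles for $c<1$ and exponentially smaller for $c>1$, with a third-order transition at the classical percolation threshold. The derivation combines an identity valid for all graph sizes with a proof that random digraphs of minimum in- and out-degree two are Hamiltonian at every mean degree above two. The latter was known only for sufficiently large mean degree, and the value two is optimal.
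\end{abstract}

\maketitle

Percolation theory asks when random local connections add up to a path across a whole system \cite{BH57}. In a finite digraph, the most demanding path of this kind is a Hamiltonian cycle, which passes through every node once. Rudolph-Lilith and Muller \cite{RLM14} proposed to mark the percolation transition by its first appearance. For the Erd\H{o}s-R\'enyi digraph with $n$ nodes and connection probability $p$, they set the expected number of Hamiltonian cycles, $\mathcal{N}_n=(n-1)!\,p^n$, equal to one and obtained $p_c=[(n-1)!]^{-1/n}\sim e/n$. An expectation, however, gives only an upper bound on the probability $H_n$ that such a cycle exists.

This probability is well understood at much higher densities. Sharpening a result of McDiarmid \cite{McD80}, Frieze \cite{F88} proved that $H_n\to\exp(-2e^{-y})$ when $np=\ln n+y$. For $p=c/n$, the regime that contains both $p_c$ and the birth of the giant component, $H_n$ is exponentially small. To our knowledge, not even its exponential rate has been determined for $c>1$.

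Work on sparse digraphs has instead removed the nodes of low degree by conditioning \cite{CF23}. Cooper, Frieze and Molloy \cite{CFM94} showed that a random regular digraph is Hamiltonian with probability tending to one (whp) if its degree is at least three, and whp not Hamiltonian if its degree is two. Recently, Cooper and Frieze \cite{CF26} proved, as the first case of a theorem on edge-disjoint cycles, that a random digraph with all in- and out-degrees at least two is whp Hamiltonian if its mean degree is a sufficiently large constant. For small mean degree, the weaker property that the associated bipartite graph has a perfect matching was established in \cite{F05}.

Here, we calculate $H_n$ at $p=c/n$ with relative error tending to zero, for all $c>1$ [Eq.~(\ref{Eq_Main})] and all $c<1$ [Eq.~(\ref{Eq_Sub})]. We first reduce $H_n$, exactly and for every $n$, to the Hamiltonicity of a core of minimum degree two. We then prove that this core is whp Hamiltonian at every mean degree above two, which replaces the large constant of \cite{CF26} for a single cycle by the optimal one. Finally, we sum over the size of the core. Throughout, $\sim$ means that the ratio of the two sides tends to one.

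We begin by separating the adjacency matrix from the labelling of its columns. Let the entries of an $n\times n$ matrix be independent, equal to 1 with probability $p\in(0,1)$ and to 0 with probability $q=1-p$. The diagonal does not affect $H_n$ for $n\ge2$. We regard the matrix as a bipartite graph $B$ between rows and columns. A perfect matching is a bijection $M$ from rows to columns along edges of $B$, and a {\it wiring} is any bijection $\sigma$ from columns to rows. The digraph $\sigma B$ has the rows as nodes and an arc $u\to\sigma(v)$ for each edge $uv$. It is Hamiltonian if and only if the permutation $\sigma M$ is a single cycle for some $M$. As the law of $B$ is invariant under permutations of the columns, we may take $\sigma$ uniform and independent of $B$. This relabelling is a standard device \cite{FKS17,CF23}.

Suppose that $B$ has a perfect matching $M$, and let $D_M$ be the digraph $M^{-1}B$ without its loops. Following Karp and Sipser \cite{KS81}, delete a vertex of degree one together with its neighbor for as long as possible. In $D_M$ this deletes sources and sinks, and leaves the largest node set $K$ that induces a digraph with neither. The resulting {\it core} depends neither on $M$ nor on the order of deletion, and the deleted pairs are forced edges of every perfect matching.

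Conversely, prescribe $k$ rows, $k$ columns and a matching of the other $r=n-k$ rows and columns. These are the core and the forced edges of $B$ exactly when (i) the $r$ edges are present, (ii) the $k\times k$ block has a perfect matching and all degrees at least two, and (iii) $D_M$ has no cycle outside $K$ and no path that leaves $K$ and returns to it. The three conditions concern disjoint sets of entries. We write $R_{n,k}$ for the probability of (iii).

The forced edges close no cycle under $\sigma$ if and only if every cycle of the uniform permutation $\sigma M$ meets $K$, which has probability $k/n$. Given this, contracting them leaves a uniform wiring of the core. If $k=0$, the unique perfect matching gives a single cycle with probability $1/n$. Hence, for all $n\ge2$,
\begin{equation}
\label{Eq_Exact}
H_n=\mathcal{N}_nR_{n,0}+\sum_{k=2}^{n}\frac{k}{n}\binom{n}{k}^2r!\,p^{r}R_{n,k}\,h_k\,,
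\end{equation}
where $h_k$ is the probability that a $k\times k$ matrix has all row and column sums at least two and is Hamiltonian.

To calculate $R_{n,k}$ we use the enumeration of acyclic digraphs by their sinks \cite{Rob73,Ges96}. Let $A_j(v)$ be the expectation, over loopless random digraphs on $j$ nodes, of $v^{\#\text{sinks}}$ times the indicator of acyclicity. Expanding over sets of sinks gives
\begin{equation*}
A_j(v)=\sum_{t}\binom{j}{t}(v-1)^tq^{t(j-1)}A_{j-t}(1)\,.
\end{equation*}
Since $A_j(0)=0$ for $j\ge1$, it follows that
\begin{gather*}
\sum_{j\ge0}A_j(v)\,q^{-\binom{j}{2}}\frac{z^j}{j!}=\frac{E((1-v)z)}{E(z)}\,,\\
E(z)=\sum_{j\ge0}q^{\binom{j}{2}}\frac{(-z)^j}{j!}\,.
\end{gather*}
Split the nodes outside $K$ into the set $V_1$ of the $i$ nodes that can reach $K$ and the set $V_2$ of the $j=r-i$ others. Condition (iii) holds with this split exactly when both sets are acyclic, every sink of $V_1$ has an arc to $K$, and there are no arcs from $K$ to $V_1$ or from $V_2$ to $K\cup V_1$. This has probability $q^{kr+ij}A_i(1-q^k)A_j(1)$. Summing over the splits yields
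\begin{equation}
\label{Eq_R}
R_{n,k}=r!\,q^{\binom{n}{2}-\binom{k}{2}}\,[z^r]\frac{E(q^kz)}{E(z)^2}\,.
\end{equation}
For example, at $n=3$ and $p=1/2$ the terms of (\ref{Eq_Exact}) are $50/512$, $42/512$ and $28/512$, with the correct sum $2p^3-p^6=15/64$.

Next we turn to $h_k$, starting with a criterion that uses only the randomness of the wiring. Consider a deterministic sequence of bipartite graphs $B$ with $k$ rows, $k$ columns and $O(k)$ edges, where $k\to\infty$. Write $N(S)$ for the set of neighbors of $S$, and assume the following.
\begin{itemize}
\item[(C1)] For every $\delta>0$ there is $\eta>0$ such that, for large $k$, every set $S$ of rows or of columns with $\delta k\le|S|\le(1-\delta)k$ has $|N(S)|\ge|S|+\eta k$.
\item[(C2)] There is a cycle $C$ in $B$, whose length is $o(k)$ and divisible by four, such that $B^\circ=B-V(C)$ has the following property. For each fixed $j\ge0$, the graph $B^\circ-F$ has a perfect matching for all but $o(k^j)$ sets $F$ of $j$ edges.
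\end{itemize}
{\it We claim that (C1) and (C2) imply that $\sigma B$ is whp Hamiltonian.} The proof is a second moment argument. Its obstacle is the variance caused by short cycles, familiar from the work of Robinson and Wormald \cite{RW92}. We remove it by revealing most of the wiring and repairing the matchings first. The {\it distance} of two matchings is the number of rows on which they differ. Note that $B^\circ$ inherits (C1), and that each of its perfect matchings has two extensions along $C$, which have opposite signs because $|C|/2$ is even.

The first step is to find many distant matchings. Fix a perfect matching $M$ of $B^\circ$. By (C1) there is $\eta\in(0,1)$ such that every node set of $D_M$ of size between $k/4$ and $11k/12$ has an out-boundary of at least $\eta k$ nodes. Let $W$ be any set of at most $\eta k/2$ nodes. In $D_M-W$, let $S$ be a largest set with $|S|\le k/4$ and out-boundary at most $\eta|S|/2$, and delete $S$ and its out-boundary. The remainder is not empty. In it, each nonempty set $S'$ with $|S'|\le2k/3$ has out-boundary larger than $\eta|S'|/2$, as otherwise $S\cup S'$ would contradict the choice of $S$ or of $\eta$. Every remaining node thus reaches more than $2k/3$ nodes in $O(\ln k)$ steps, so some two nodes reach each other. Hence $D_M-W$ has a cycle of length $O(\ln k)$.

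Repeating this gives disjoint cycles of length $O(\ln k)$ that cover at least $\eta k/2$ nodes. Switch $M$ along each of them independently with probability $1/2$. By Hoeffding's inequality, two independent outcomes have distance at least $\gamma k$, with $\gamma=\eta/8$, except with probability $e^{-\Omega(k/\ln k)}$. There is therefore a family $\mathcal{M}$ of $k^2$ perfect matchings of $B^\circ$ with pairwise distances at least $\gamma k$. We extend them to $B$ along $C$.

The second step shows that repairs are short. Let $F$ consist of $j$ edges of a perfect matching $M$ of $B^\circ$, with $j$ fixed, and suppose that $B^\circ-F$ has a perfect matching. Then it has one at distance $o(k)$ from $M$, uniformly in $M$ and $F$. To see this, take any matching $M'$ of $B^\circ-F$ whose set $S_0$ of unmatched rows is nonempty, and put $S_{t+1}=S_0\cup M'^{-1}(N(S_t))$, with neighbors taken in $B^\circ-F$. Until $N(S_t)$ contains an unmatched column, $|S_{t+1}|=|S_0|+|N(S_t)|$. The size thus grows by at least one in each step by Hall's condition, and by at least $\eta k-j$ in the range covered by (C1). This gives an augmenting path through at most $2\delta k+O(1/\eta)$ rows. Since $\delta$ is arbitrary, $j$ augmentations of $M-F$ prove the assertion.

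In the third step, we fix $0<\epsilon<\gamma/3$ and reveal $\sigma$ on all but a uniformly random set of $w=\lfloor\epsilon k\rfloor$ columns. Call this partial wiring $\rho$, and call the $w$ unwired rows and columns {\it free}. For a perfect matching $M$, the union $M\cup\rho$ consists of $w$ paths and possibly some cycles. The paths define a bijection $\bar M$ from free rows to free columns. We call $M$ {\it open} if there are no cycles. As the cycle of $\sigma M$ through a given row has uniform length, that row lies on a cycle of $M\cup\rho$ with probability at most
\begin{equation}
\label{Eq_Closed}
\frac1k\sum_{l\ge1}\Big(1-\frac wk\Big)^l\le\frac1w\,.
\end{equation}

We show that, whp and uniformly in $M\in\mathcal{M}$, there are open matchings of both signs at distance $o(k)$ from $M$. Let $S^*$ be the set of rows on cycles of $M\cup\rho$. By (\ref{Eq_Closed}), $\EE|S^*|\le k/w$, so it suffices to treat each fixed size $j$. For a set $S$ of $j$ rows, $S^*=S$ requires the event $\mathcal{E}_S$ that $\rho$ maps $M(S)$ onto $S$, and $\PP(\mathcal{E}_S)\le\binom kj^{-1}$. We may therefore discard $o(k^j)$ sets $S$. Writing $F$ for the edges of $M$ at $S$, we may thus assume that $S$ avoids $C$, that $B$ has no other edges between $S$ and $M(S)$, and that $B^\circ-F$ has a perfect matching.

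For each such $S$, the second step lets us fix in advance two perfect matchings $M_S^\pm$ of $B-F$, of opposite signs and at distance $o(k)$ from $M$. If $S^*=S$, every cycle of $M_S^\pm\cup\rho$ contains one of the $o(k)$ edges not in $M$. Now condition only on $\mathcal{E}_S$ and on the $j$ wires from $M(S)$ to $S$. Since $M_S^\pm(S)$ is disjoint from $M(S)$, contracting these wires closes no cycle, and it leaves a uniform partial wiring of $k-j$ rows and columns. By (\ref{Eq_Closed}), some new edge lies on a cycle with conditional probability $o(k)/w=o(1)$. As $\sum_S\PP(\mathcal{E}_S)\le1$, the assertion follows.

The fourth step bounds the overlap of $\bar M$ and $\bar M'$ for distinct $M,M'\in\mathcal{M}$. Follow both paths from a free row, exposing $\rho$ as needed. Each step ends a path with probability $\epsilon+o(1)$, and otherwise leads to a row that is uniform among those not yet exposed. The lengths are thus bounded in probability. The paths coincide throughout with probability at most $\sum_{l\ge0}\epsilon(1-\gamma)^l+o(1)$, and once separated they meet again with probability $o(1)$. The expected number of free rows on which $\bar M$ and $\bar M'$ agree is therefore at most $(\epsilon/\gamma+o(1))w$.

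We can generate $\rho$ by ordering rows and columns uniformly and wiring the first $k-w$ pairs. A transposition in either ordering changes the number of agreements by $O(1)$. By Azuma's inequality, this number exceeds $2\epsilon w/\gamma$ with probability $e^{-\Omega(k)}$, so whp it does so for no pair in $\mathcal{M}$. By the third step and Markov's inequality, whp at least half of $\mathcal{M}$ can be made open with either sign, and each repair changes only $o(k)$ paths. Thus, whp, $\rho$ admits $Q\ge k^2/3$ open matchings, half of each sign, whose bijections agree pairwise on at most $3\epsilon w/\gamma$ free rows.

In the last step we fix such a $\rho$ and reveal the rest of the wiring, a uniform bijection $\tau$ from free columns to free rows. For open $M$, the permutations $\sigma M$ and $\tau\bar M$ have the same number of cycles. In particular, $\pi=\bar M^{-1}\bar M'$ is even exactly when $M$ and $M'$ have the same sign. Let $X$ count those of the $Q$ matchings that give a single cycle, so that $\EE X=Q/w$. We use Boccara's formula \cite{Boc80} (see also \cite{Sta81}): if $\pi$ has cycle lengths $l_1,l_2,\ldots$ and $\zeta$ is a uniform $w$-cycle, then $\zeta\pi$ is a $w$-cycle with probability
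\begin{equation}
\label{Eq_Boccara}
\int_0^1\prod_i\big[(1-t)^{l_i}-(-t)^{l_i}\big]\,dt\,.
\end{equation}
This vanishes for odd $\pi$. Fixed points contribute a factor one, and a factor with $l\ge2$ has modulus at most $[t^2+(1-t)^2]^{l/2}\le e^{-lt(1-t)}$. If $\pi$ moves $w'\to\infty$ points, (\ref{Eq_Boccara}) is thus at most $(2+o(1))/w'$. Taking $\zeta=\tau\bar M$, we obtain
\begin{equation*}
\EE X^2\le\frac Qw+\frac{Q^2}{2w}\,\frac{2+o(1)}{w(1-3\epsilon/\gamma)}\,.
\end{equation*}
Hence $\PP(X>0)\ge(\EE X)^2/\EE X^2\ge1-3\epsilon/\gamma-o(1)$. Since $\epsilon$ is arbitrary, the claim is proved.

We now verify (C1) and (C2) for a random core. For $\lambda>0$, define
\begin{gather}
f=e^\lambda-1-\lambda\,,\qquad\theta=\frac{\lambda}{e^\lambda-1}\,,\qquad\mu=\lambda+\theta\,,\nonumber\\
a=\lambda(1-\theta)\,,\qquad s=\mu\theta=\Big(\frac{\lambda/2}{\sinh(\lambda/2)}\Big)^2.\label{Eq_Par}
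\end{gather}
Then $\mu=\theta e^\lambda$ and $\theta<s<1<\mu$. The derivative $s'=-s[\coth(\lambda/2)-2/\lambda]$ lies in $(-1,0)$. As $\lambda$ grows, $a$ increases from 0 to $\infty$ and $\lambda+s$ from 1 to $\infty$. The Poisson law conditioned to be at least two has generating function $\psi(x)=f(\lambda x)/f(\lambda)$, and its mean $\lambda/(1-\theta)$ increases from 2 to $\infty$.

Let $B$ be uniform among the bipartite graphs with $k$ rows, $k$ columns, $m$ edges and all degrees at least two, where $m/k\to\lambda/(1-\theta)$. We use the standard pairing model \cite{Bol80,F05,CF26}: draw the degrees from $\psi$, conditioned to sum to $m$ on each side, and pair the half-edges uniformly. There is no multiple edge with probability $e^{-\mu^2/2}+o(1)$, and given this the graph has the law of $B$. It thus suffices to work with the pairing. Whp the empirical degree distributions converge to $\psi$, all degrees $d$ are at most $\ln k$, and on each side
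\begin{equation}
\label{Eq_Deg}
\sum_{d=2}d\sim\theta m\,,\quad\sum d(d-1)\sim\mu m\,,\quad\sum2^d=O(k)\,.
\end{equation}
The sums run over vertices, the first over those of degree two. We fix such degrees and write $\vol S$ for the sum of the degrees in $S$.

We first prove a version of (C1) for volumes: for each $\delta$ there is $\beta>0$ such that whp
\begin{equation}
\label{Eq_Vol}
\vol N(S)\ge\vol S+\beta k
\end{equation}
for all $S$ as in (C1). Put $l=\vol S$ and $x^2=l/(m-l)$, which is bounded away from 0 and $\infty$. We have $1+x^d\le(1+x^2)^{d/2}$, strictly for the positive fraction of vertices with $d=3$. For some $\alpha=\alpha(\delta)>0$, the number of sets of volume $l+u$ on one side is therefore at most
\begin{equation*}
x^{-l-u}\prod(1+x^d)\le x^{-l-u}(1+x^2)^{m/2}e^{-\alpha k}.
\end{equation*}
A given set of volume $l+u$ contains $N(S)$ with probability $\binom{l+u}{l}/\binom ml$. As $x^{-2l}(1+x^2)^m\le(m+1)\binom ml$, the expected number of such pairs of sets is at most $(m+1)x^{-u}\binom mue^{-2\alpha k}$. The sum over $l$ and $0\le u<\beta k$ tends to zero for small $\beta$, which proves (\ref{Eq_Vol}).

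To pass from volumes to sizes, we retain each vertex independently with probability $z^d$, where $z=1-\epsilon$. The pairing converges locally to the unimodular Galton-Watson tree with degree law $\psi$ \cite{Hof24}. The retained graph therefore converges to the tree of the same kind with degree law
\begin{equation*}
\psi_\epsilon(x)=\frac{\psi(z(1-y+yx))}{\psi(z)}\,,\qquad y=\frac{z\psi'(z)}{\psi'(1)}\,.
\end{equation*}
By a theorem of Bordenave, Lelarge and Salez (Theorem~2 of \cite{BLS13}), in graphs with this local limit the fraction of vertices missed by a maximum matching tends to the maximum over $t\in[0,1]$ of
\begin{equation*}
\Psi_\epsilon(t)=t\psi_\epsilon'(1-t)+\psi_\epsilon(1-t)+\psi_\epsilon\Big(1-\frac{\psi_\epsilon'(1-t)}{\psi_\epsilon'(1)}\Big)-1\,.
\end{equation*}

At $\epsilon=0$ we have $\Psi_0(0)=\Psi_0(1)=0$ and $\Psi_0'(t)=\psi''(1-t)[g(g(t))-t]$, where $g(t)=(e^{\lambda(1-t)}-1)/(e^\lambda-1)$. The map $g\circ g$ fixes 0 and 1. Its derivative $\mu^2e^{-\lambda[t+g(t)]}$ is strictly log-concave and equals $s<1$ at both ends. Hence $g(g(t))-t$ is first negative and then positive, and $\Psi_0<0$ on $(0,1)$. Moreover, $\psi_\epsilon(0)=O(\epsilon^2)$ and $\psi_\epsilon'(0)=O(\epsilon)$, so $\Psi_\epsilon(0)$ and $\Psi_\epsilon(1)$ are $O(\epsilon^2)$. By smoothness,
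\begin{equation*}
\Psi_\epsilon(t)=\Psi_0(t)+O\big(\epsilon t(1-t)+\epsilon^2\big).
\end{equation*}
The maximizers approach $\{0,1\}$ as $\epsilon\to0$, and so $\max\Psi_\epsilon=o(\epsilon)$.

Let $\Delta$ be the expected number, given $B$, of retained vertices missed by a maximum matching of the retained graph. For small fixed $\epsilon$, we have just shown that whp $\Delta\le\epsilon\beta k/4$. For any $S$, the number missed is at least the number retained in $S$ minus the number retained in $N(S)$. Since $1-\epsilon d\le z^d\le1-\epsilon d+\epsilon^2d^2$, this gives
\begin{equation*}
\Delta\ge|S|-|N(S)|+\epsilon[\vol N(S)-\vol S]-O(\epsilon^2k)\,.
\end{equation*}
Together with (\ref{Eq_Vol}), this proves that (C1) holds whp with $\eta=\epsilon\beta/2$.

For (C2), the method of moments shows that the number of cycles of a fixed length $4L$ is asymptotically Poisson with mean $\mu^{4L}/4L$. This mean is large for large $L$, as $\mu>1$. Condition on the presence of a given such cycle $C$, so that the other half-edges are paired uniformly, and let $F$ be a uniform set of $j$ edges. Call a half-edge outside $C$ {\it dead} if its edge belongs to $F$ or leads to $C$. There are $O(\ln k)$ dead half-edges.

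Suppose that (C1) holds and $B^\circ-F$ has no perfect matching. Then some set of rows violates Hall's condition, and its size is below $\delta k$ or above $(1-\delta)k$. In the second case, the columns not adjacent to it contain a violating set of size at most $\delta k$. By symmetry, it suffices to exclude a minimal violating set $S$ of $i\le\delta k$ rows. Such a set has $i-1$ neighbors in $B^\circ-F$, each joined to it at least twice. It thus carries $l=2i-2+t$ edges with $t\ge0$, and $b$ dead half-edges. From $\vol S\ge2i$ we get $t+b\ge2$. By (\ref{Eq_Deg}), $l+b\le\delta'k$, where $\delta'\to0$ with $\delta$.

For any $x>0$, the expected number of such sets is at most
\begin{multline*}
\frac{\big(\sum_{\text{rows}}x^d\big)^i}{i!\,x^{l+b}}\;
\frac{\big(\sum_{\text{columns}}[(1+x)^d-1-dx]\big)^{i-1}}{(i-1)!\,x^{l}}\\
\times\frac{l!}{(m-2\delta'k)^l}\;\binom{l+b}{b}\Big(\frac{O(\ln k)}{k}\Big)^b.
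\end{multline*}
The four factors account for the choice of $S$, the choice of its neighbors and their $l$ half-edges, the pairing, and the dead half-edges. By (\ref{Eq_Deg}), the two sums are $[\theta+O(x)+o(1)]mx^2/2$ and $[\mu+O(x)+o(1)]mx^2/2$. We use $l!\le4^{i-1}(i-1)!^2\,l^t$ and $\binom{l+b}{b}\le(1+x)^{l+b}x^{-b}$. Since $\theta\mu=s<1$, choosing first $x$ and then $\delta$ small bounds the expectation by
\begin{equation*}
\kappa k\,s_1^{\,i}\Big(\frac{\kappa l}{k}\Big)^t\Big(\frac{O(\ln k)}{k}\Big)^b,
\end{equation*}
with $s_1<1$, $\kappa=\kappa(x)$ and $\kappa l/k\le1/2$. The sum over $i$ and over $t+b\ge2$ is $O(\ln^2k/k)$. The expected number of cycles $C$ is bounded, so by Markov's inequality whp each of them fails for only $o(k^j)$ sets $F$.

Letting $L\to\infty$ slowly, and diagonalizing over $\delta$ and $j$, we obtain events of probability $1-o(1)$ on which (C1) and (C2) hold. The criterion then gives our first result. {\it If $m/k$ tends to a constant larger than two, a uniformly random digraph with $k$ nodes, $m$ arcs and all in- and out-degrees at least two is whp Hamiltonian.} We have proved this with loops allowed. It holds also without loops, because the number of loops of $\sigma B$ is asymptotically Poisson with bounded mean. At $m=2k$ the conclusion is false \cite{CFM94}.

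With this result, we can evaluate (\ref{Eq_Exact}) at $p=c/n$. To each $k$ we assign the value of $\lambda$ for which $a=kp$, and we put $m_0=\lambda^2/p$. A sum $\Sigma$ of $k$ independent variables with law $\psi$ has mean $m_0$ and variance $\omega m_0$, where $\omega=(1-s)/(1-\theta)<1$. Counting ordered lists of $m$ edges shows that all row and column sums of a $k\times k$ matrix are at least two with probability
\begin{equation*}
\bar h_k=q^{k^2}f^{2k}\sum_m\frac{m!}{(qm_0)^m}\,\PP(\Sigma=m)^2\,P_{k,m}\,,
\end{equation*}
where $P_{k,m}$ is the probability that the pairing has no multiple edge.

Every exponential tilt of $\Sigma$ is again of this type, and so has variance below its mean. Chernoff's bound therefore gives $\PP(\Sigma=m)\le e^{-J(m)}$ with the Poisson rate $J(m)=m\ln(m/m_0)-m+m_0$. As $m!/m_0^m\le e\sqrt m\,e^{J(m)-m_0}$, the $m$th summand is at most $e\sqrt m\,q^{-m}e^{-m_0-J(m)}$. Summing, we find for all $2\le k\le n$
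\begin{equation}
\label{Eq_hBound}
h_k\le\bar h_k\le O(n)\,q^{k^2}f^{2k}e^{-m_0}.
\end{equation}

If $a$ is bounded away from zero, the same estimate makes the terms with $|m-m_0|>n^{0.6}$ negligible. For the others, Stirling's formula and the local limit theorem for moderate deviations \cite{Pet75} give the summand
\begin{equation*}
\frac{(1+o(1))\,e^{\lambda^2-\mu^2/2-m_0}}{\omega\sqrt{2\pi m_0}}\exp\Big[-\frac{(2-\omega)(m-m_0)^2}{2\omega m_0}\Big].
\end{equation*}
Here $m/k$ stays bounded and away from two, so our first result gives $h_k\sim\bar h_k$, that is,
\begin{equation}
\label{Eq_h}
h_k\sim\frac{e^{\lambda^2-\mu^2/2}}{\sqrt{\omega(2-\omega)}}\,q^{k^2}f^{2k}e^{-m_0}.
\end{equation}
This is uniform in $k$, since the first result holds along arbitrary sequences.

It remains to extract the coefficient in (\ref{Eq_R}). Let $I_j(q)$ be the sum of $(-p)^{\#\text{edges}-j+1}$ over the connected graphs on $j$ labelled vertices. The exponential formula gives
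\begin{equation*}
\Lambda(x):=\ln\frac{E(q^kx/p)}{E(x/p)^2}=\frac1p\sum_{j\ge1}(2-q^{kj})\,I_j(q)\frac{x^j}{j!}\,.
\end{equation*}
The polynomial $I_j$ enumerates trees by inversions \cite{MR68}, so its coefficients are nonnegative and its degree is below $j^2$. Hence $0\le I_j(q)\le j^{j-2}$ and $I_j(q)=j^{j-2}-pU_j+O(p^2j^{j+2})$, where $U_j$ counts connected unicyclic graphs. In terms of the tree function $T=xe^T$, the exponential generating functions of $j^{j-2}$ and $U_j$ are \cite{JKLP93}
\begin{equation*}
G=T-\frac{T^2}{2}\,,\qquad U=-\frac12\ln(1-T)-\frac T2-\frac{T^2}{4}\,,
\end{equation*}
and $xG'=T$. With $q^k=e^{-a-ap/2+O(p^2)}$ we obtain, for $x$ in compact subsets of $(0,1/e)$,
\begin{align}
\Lambda(x)={}&\frac{2G(x)-G(e^{-a}x)}{p}+\frac a2\,T(e^{-a}x)\nonumber\\
&-2U(x)+U(e^{-a}x)+O(p)\,.\label{Eq_Lambda}
\end{align}
For all $0<x\le1/e$, the first term plus $O(1)$ is an upper bound on $\Lambda(x)$. Since $\Lambda$ has nonnegative coefficients,
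\begin{equation}
\label{Eq_Z}
[z^r]\frac{E(q^kz)}{E(z)^2}=\Big(\frac px\Big)^re^{\Lambda(x)}\,\PP(Z=r)\,,
\end{equation}
where $Z$ is compound Poisson with $\EE v^Z=e^{\Lambda(vx)-\Lambda(x)}$.

We choose $x=se^{-s}$. From $\theta^2=se^{-\lambda}$ and $a+s-\theta^2=\lambda$ it follows that $T(x)=s$ and $T(e^{-a}x)=\theta^2$. By (\ref{Eq_R}), (\ref{Eq_hBound}), (\ref{Eq_Z}) and Stirling's formula, the $k$th term of (\ref{Eq_Exact}) is at most $O(n)e^{\Phi(\lambda)/p}$, where
\begin{align*}
\Phi={}&2c\ln c-2c-\frac{c^2}{2}+2a\ln\frac fa+2a-\frac{a^2}{2}-\lambda^2\\
&+2G(x)-G(e^{-a}x)-(c-a)\ln x\,.
\end{align*}
This includes the term $k=0$, with $\lambda=a=0$ and $x=1/e$.

Regard $\lambda$, $a$ and $\ln x$ for a moment as independent variables. Using $f/a=1/\theta$, the partial derivatives of $\Phi$ at our values are
\begin{align*}
\partial_\lambda\Phi&=2af'/f-2\lambda=0\,,\\
\partial_a\Phi&=\ln(s/\theta^2)-a-s+\theta^2=0\,,\\
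\partial_{\ln x}\Phi&=2s-\theta^2-c+a=\lambda+s-c\,.
\end{align*}
Therefore
\begin{equation}
\label{Eq_dPhi}
\Phi'(\lambda)=\xi\,(c-\lambda-s)\,,\qquad\xi=-\frac{d\ln x}{d\lambda}>0\,.
\end{equation}
For $c>1$, the function $\Phi$ thus has a unique, nondegenerate maximum at the root $\lambda_*$ of $\lambda+s=c$. There $0<a<c$, and substitution gives $\Phi(\lambda_*)=2c\ln(c/\mu)-c+a$. The terms with $\lambda$ outside any fixed neighborhood of $\lambda_*$ are exponentially smaller than $e^{\Phi(\lambda_*)/p}$.

Near $\lambda_*$ we use (\ref{Eq_h}) and (\ref{Eq_Lambda}). The factor $k/n$ cancels against the prefactors in Stirling's formula, and the $k$th term of (\ref{Eq_Exact}) is asymptotic to
\begin{equation}
\label{Eq_Term}
\frac{(1-s)\,e^{\chi}}{\sqrt{\omega(2-\omega)(1-\theta^2)}}\;e^{\Phi(\lambda)/p}\,\PP(Z=r)\,,
\end{equation}
with
\begin{equation*}
\chi=\lambda^2+s+\frac{s^2-\mu^2+c-a-\theta^2}{2}-\frac{c^2+(a-\theta^2)^2}{4}\,.
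\end{equation*}
At $\lambda_*$, the relations $c=\lambda+s$, $a-\theta^2=\lambda-s$ and $\lambda=\mu-\theta$ reduce this to $\chi=s-\theta^2/2$.

The variable $Z$ has $r-\EE Z=(c-\lambda-s)/p+O(1)$ and variance $V/p+O(1)$, where
\begin{equation*}
V=\frac{2s}{1-s}-\frac{\theta^2}{1-\theta^2}\,.
\end{equation*}
Its jumps have uniformly exponential tails and equal one with probability bounded below. The local limit theorem therefore gives, uniformly,
\begin{equation*}
\PP(Z=r)=\sqrt{\frac{p}{2\pi V}}\Big[e^{-(c-\lambda-s)^2/(2Vp)}+o(1)\Big].
\end{equation*}
Consecutive values of $k$ correspond to steps $\sim p/a'$ in $\lambda$, and $\Phi''(\lambda_*)=-\xi(1+s')$ by (\ref{Eq_dPhi}). Laplace's method yields
\begin{multline*}
\sum_ke^{[\Phi(\lambda)-\Phi(\lambda_*)]/p}\,\PP(Z=r)\\
\sim\frac{a'}{\sqrt{(1+s')(1+s'+V\xi)}}=\sqrt{\frac{a'(1-\theta^2)}{1+s'}}\,.
\end{multline*}
The last equality uses $1+s'+V\xi=a'/(1-\theta^2)$, which follows by differentiating the identity $\lambda+s=a+2T(x)-T(e^{-a}x)$.

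Inserting $a'=(1-\theta)(2-\omega)$ and the prefactor in (\ref{Eq_Term}), we arrive at our main result. {\it Let $p=c/n$ with $c>1$, let $\lambda$ be the positive root of}
\begin{equation*}
\lambda+\Big(\frac{\lambda/2}{\sinh(\lambda/2)}\Big)^2=c\,,
\end{equation*}
{\it and let $\theta,\mu,a,s$ be given by (\ref{Eq_Par}). Then}
\begin{gather}
H_n\sim(1-\theta)\sqrt{\frac{1-s}{1+s'}}\;e^{s-\theta^2/2}\;e^{n\varphi(c)},\nonumber\\
\varphi(c)=2\ln\frac c\mu-1+\frac ac\,,\label{Eq_Main}
\end{gather}
{\it uniformly for $c$ in compact subsets of $(1,\infty)$.}

For fixed $0<c<1$, the sum is carried by cores of bounded size. Dividing (\ref{Eq_Exact}) by $\mathcal{N}_n$ gives
\begin{equation*}
\frac{H_n}{\mathcal{N}_n}=R_{n,0}+\sum_{k\ge2}\binom nkR_{n,k}\frac{h_k}{(k-1)!\,p^k}\,.
\end{equation*}
By a union bound over Hamiltonian cycles, the last fraction is at most the probability that a loopless random digraph on $k$ nodes has no source and no sink. The $k$th term is thus at most the probability that exactly $k$ nodes of a loopless random digraph on $n$ nodes survive the removal of sources and sinks. The number of survivors is bounded in probability. Indeed, the expected number of nodes on cycles is at most $\sum_lc^l$. Any other survivor lies on a directed path whose nodes span two further arcs, one into its first node and one out of its last, and the expected number of such paths is at most $\sum_ll^2n^lp^{l+1}=O(1/n)$.

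We may therefore take the limit term by term. For fixed $k$, the expected number of paths that leave $K$ and return is $O(1/n)$. The numbers of cycles of lengths $l\ge2$ are asymptotically independent Poisson variables with means $c^l/l$, so $R_{n,k}\to(1-c)e^c$ (compare \cite{PD20}). Also $h_k=(\nu_k+o(1))p^{2k}$, where $\nu_k$ counts the Hamiltonian $k\times k$ zero-one matrices with all row and column sums two. {\it For $0<c<1$, we conclude that}
\begin{equation}
\label{Eq_Sub}
H_n\sim(n-1)!\,p^n\,(1-c)e^c\Big[1+\sum_{k\ge2}\frac{\nu_k\,c^k}{k!\,(k-1)!}\Big].
\end{equation}

We can now compare the Hamiltonian criterion with the emergence of the giant component. By (\ref{Eq_Sub}), the rate $\varphi(c)=\lim n^{-1}\ln H_n$ equals the first moment rate $\ln c-1$ for $c<1$. The same holds at $c=1$, since $H_n$ is monotone in $p$ and both one-sided limits of $\varphi$ are $-1$. For $c>1$, differentiating $\Phi(\lambda_*)=c\varphi(c)$ gives
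\begin{equation*}
\frac{d}{dc}\big[c\,(\varphi-\ln c+1)\big]=\ln\Big(1+\frac\lambda s\Big)-\lambda\,,
\end{equation*}
which is negative because $s>\theta$. The expected number of cycles thus overestimates $H_n$ exponentially for every $c>1$. As $c\downarrow1$, the right-hand side is $-\lambda^2/2+O(\lambda^3)$, so that
\begin{equation}
\varphi(c)=\ln c-1-\frac{(c-1)^3}{6}+O\big((c-1)^4\big).
\end{equation}
The third derivative of $\varphi$ jumps at the classical percolation threshold $c=1$, and $\varphi$ is analytic at every other $c>0$.

In particular, $\varphi$ is regular at the value $p_c\sim e/n$ of \cite{RLM14}. There $\lambda\approx1.993$ and $\varphi(e)\approx-0.170$, so the probability of a Hamiltonian cycle is exponentially small although the expected number is one. The giant component of 80--85\% of the nodes reported in \cite{RLM14} agrees with the known size of the giant strong component at $c=e$, namely $y^2\approx0.84$ with $y=1-e^{-ey}$ \cite{Karp90}.

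Finally, as $c\to\infty$ the prefactor in (\ref{Eq_Main}) tends to one and $\varphi(c)\sim-2e^{-c}$. Setting $c=\ln n+y$ formally reproduces Frieze's limit $\exp(-2e^{-y})$. This is a consistency check only, as our proof requires bounded $c$.

In this paper, we have replaced the expected number of Hamiltonian cycles in a sparse random digraph by the probability that one exists. The identity (\ref{Eq_Exact}), with (\ref{Eq_R}), holds for every graph size and isolates the core as the only part that is not given explicitly. We proved that random cores are Hamiltonian down to the optimal mean degree, and obtained from this the asymptotic formulas (\ref{Eq_Main}) and (\ref{Eq_Sub}).

At $c=1$ we have determined only the exponential rate, and the behavior of $H_n$ in the critical window remains open. The criterion (C1)--(C2) assumes no independence between edges. It can therefore be applied to any sparse digraph model whose law is invariant under permutations of the columns of its adjacency matrix.

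\begin{thebibliography}{99}

\bibitem{BH57} S.R. Broadbent, J.M. Hammersley, Proc. Cambridge Philos. Soc. {\bf 53}, 629 (1957).

\bibitem{RLM14} M. Rudolph-Lilith, L.E. Muller, {\it Percolation in Random Graphs: A Finite Approach}, arXiv preprint (May 2014).

\bibitem{McD80} C. McDiarmid, Math. Program. Stud. {\bf 13}, 17 (1980).

\bibitem{F88} A.M. Frieze, J. Algorithms {\bf 9}, 181 (1988).

\bibitem{CF23} C. Cooper, A. Frieze, {\it Hamilton cycles in random digraphs with minimum degree at least one}, arXiv:2312.06781.

\bibitem{CFM94} C. Cooper, A. Frieze, M. Molloy, Combin. Probab. Comput. {\bf 3}, 39 (1994).

\bibitem{CF26} C. Cooper, A. Frieze, {\it Edge disjoint Hamilton cycles in random digraphs of constant minimum degree}, arXiv:2604.11633.

\bibitem{F05} A. Frieze, Random Struct. Algorithms {\bf 26}, 319 (2005).

\bibitem{FKS17} A. Ferber, M. Kwan, B. Sudakov, {\it Counting Hamilton cycles in sparse random directed graphs}, arXiv:1708.07746.

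\bibitem{KS81} R.M. Karp, M. Sipser, In: {\it 22nd Annual Symposium on Foundations of Computer Science} (IEEE, 1981).

\bibitem{Rob73} R.W. Robinson, In: {\it New Directions in the Theory of Graphs} (Academic Press, 1973).

\bibitem{Ges96} I.M. Gessel, Discrete Math. {\bf 160}, 253 (1996).

\bibitem{RW92} R.W. Robinson, N.C. Wormald, Random Struct. Algorithms {\bf 3}, 117 (1992).

\bibitem{Boc80} G. Boccara, Discrete Math. {\bf 29}, 105 (1980).

\bibitem{Sta81} R.P. Stanley, Discrete Math. {\bf 37}, 255 (1981).

\bibitem{Bol80} B. Bollob\'as, European J. Combin. {\bf 1}, 311 (1980).

\bibitem{Hof24} R. van der Hofstad, {\it Random Graphs and Complex Networks}, Vol.~2 (Cambridge Univ. Press, 2024).

\bibitem{BLS13} C. Bordenave, M. Lelarge, J. Salez, Probab. Theory Relat. Fields {\bf 157}, 183 (2013); arXiv:1102.0712.

\bibitem{Pet75} V.V. Petrov, {\it Sums of Independent Random Variables} (Springer, 1975).

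\bibitem{MR68} C.L. Mallows, J. Riordan, Bull. Amer. Math. Soc. {\bf 74}, 92 (1968).

\bibitem{JKLP93} S. Janson, D.E. Knuth, T. {\L}uczak, B. Pittel, Random Struct. Algorithms {\bf 4}, 233 (1993).

\bibitem{PD20} \'E. de Panafieu, S. Dovgal, S\'em. Lothar. Combin. {\bf 84B}, Article 2 (2020).

\bibitem{Karp90} R.M. Karp, Random Struct. Algorithms {\bf 1}, 73 (1990).

\end{thebibliography}
\end{document}
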